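\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Algebraically integrable operators with large gaps]{On Algebraically Integrable Differential Operators with One Pole and Large Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof and Rains conjectured that an algebraically integrable operator of order $n$ with one pole is cyclically symmetric once the gaps between its indices are large. We prove the rational version of this conjecture for every $n$. It follows that, for given indices with large gaps, every elliptic curve carries only finitely many such operators. We also prove the elliptic version for all $n\ne2,3,4,6$ when the ratios of the gaps are bounded. For $n=3,4,6$ the same holds away from the curve with $\Z_n$-symmetry.
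\end{abstract}

\maketitle

\section{Introduction}

A differential operator
\[
L=\partial^n+a_2(z)\partial^{n-2}+\dots+a_n(z)
\]
is \emph{algebraically integrable} if it commutes with a nonzero operator of order prime to $n$. We consider operators with a single pole, on an elliptic curve or on its rational degeneration. For $n=2$ the elliptic ones are the Lam\'e operators. For $n>2$ the classical examples, going back to Halphen, are invariant under $z\mapsto e^{2\pi\ii/n}z$. Such operators exist on special elliptic curves for $n=3,4,6$, and in the rational case for all $n$.

Etingof and Rains \cite{ER} found many other operators of order three. In each of them, two of the indices (local exponents) at the pole differ by at most $13$. They conjectured that, in any order, only the symmetric operators survive when all gaps between the indices are large. This is \cite[Conjecture 2.9]{ER} in the elliptic case and \cite[Conjecture 2.11]{ER} in the rational case. Their evidence concerns $n=3$: computer calculations with the smaller gap at most $22$, and a proof in the rational case for gaps congruent to $1$ modulo $3$. Other work on third order operators includes \cite{U,MZ,CL}.

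We prove the rational conjecture for every $n$. We prove the elliptic conjecture for every $n\ge5$, $n\ne6$, provided the gaps have comparable sizes, and obtain a slightly weaker statement for $n=3,4,6$. We do not prove the elliptic conjecture in full; see Remark~\ref{limits}.

Integrability imposes conditions whose number and degree grow with the gaps. In the rational case we extract from them a condition that survives Zariski closure, so that the indices become continuous parameters. It says that a certain trace in the monodromy of the Fourier transform of $L-\lambda$ does not depend on $\lambda$. Moving $\lambda$ to infinity then gives infinitely many loops with equal traces in a hypergeometric group, which is impossible. In the elliptic case we pass to a classical limit. There the Pl\"ucker relations force certain periods to lie in an isotropic subspace, and Hodge theory shows that these periods are constant.

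Several ingredients are borrowed. The exchange of $z$ with the spectral variable is familiar from \cite{BJL,W}. Lemma~\ref{gram} is a form of Levelt's description of hypergeometric groups \cite{BH}, and Proposition~\ref{pingpong} is a ping-pong argument (compare \cite{BT}). The minors and the 2-form in Section~\ref{ell} come from cluster theory \cite{BFZ,GLS}, and their relation to WKB periods follows the ideas of \cite{GMN}. The large index limit of the Lam\'e operator was studied in \cite{BS}.

Section~\ref{gen} contains the background and the statements of the results. The rational case is treated in Section~\ref{rat}, and the elliptic case in Section~\ref{ell}.

\section{Operators with one pole}\label{gen}

\subsection{Indices and gaps}

In the \emph{elliptic case} the $a_i$ are meromorphic functions on an elliptic curve $E$, regular outside $0$. In the \emph{rational case} $a_i\in\C[z^{-1}]$. If $a_i=c_iz^{-i}(1+O(z))$ or $a_i=O(z^{1-i})$ (in which case $c_i=0$), put
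\[
L_0=\partial^n+c_2z^{-2}\partial^{n-2}+\dots+c_nz^{-n},\qquad L_0z^s=\prod_{j=0}^{n-1}(s-m_j)\,z^{s-n}.
\]
The $m_j$ are the \emph{indices} of $L$, and their sum is $n(n-1)/2$. We write $\omega=e^{2\pi\ii/n}$.

\begin{thm}[{\cite[Theorems 2.1, 2.5, Corollary 2.4, Remark 2.6]{ER}}]\label{known}
Let $L$ be algebraically integrable.
\begin{enumerate}
\item[(i)] The pole of $a_i$ has order at most $i$, and the indices are distinct integers.
\item[(ii)] In the elliptic case, all solutions of $L\psi=\lambda\psi$ are meromorphic on $\C$ for all $\lambda$. Conversely, this property implies algebraic integrability.
\item[(iii)] In the rational case, for generic $\lambda$ this equation has a basis of solutions of the form $e^{\kappa z}f(z)$ with $f$ rational.
\end{enumerate}
\end{thm}

We order integer indices increasingly. The \emph{gaps} are $q_j=m_j-m_{j-1}$.

\subsection{The main results}

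The first theorem is \cite[Conjecture 2.11]{ER}.

\begin{thm}\label{A}
For every $n\ge2$ there is $N(n)$ with the following property. If $L$ is an algebraically integrable operator of order $n$ with coefficients in $\C[z^{-1}]$, and all its gaps are at least $N(n)$, then $L=L_0+\mathrm{const}$.
\end{thm}

\begin{cor}\label{B}
Fix indices whose gaps are all at least $N(n)$. Up to additive constants, every elliptic curve carries only finitely many algebraically integrable operators with one pole and these indices.
\end{cor}

This fails for small gaps, where one-parameter families exist on every curve \cite[Section 3.2]{ER}.

\begin{thm}\label{C}
For $n\ge3$ and $\varepsilon>0$ there is $N(n,\varepsilon)$ with the following property. Suppose that $E$ carries an algebraically integrable operator of order $n$ with one pole, and that
\[
\min_jq_j\ge N(n,\varepsilon),\qquad \min_jq_j\ge\varepsilon\max_jq_j .
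\]
Then either $n\in\{3,6\}$ and $|j(E)|<\varepsilon$, or $n=4$ and $|j(E)-1728|<\varepsilon$.
\end{thm}

In particular, for $n\ne2,3,4,6$ the index vectors that occur on some elliptic curve form a set of density zero.

\section{The rational case}\label{rat}

\subsection{The shape of the operator}

By Theorem~\ref{known}(i) we can write
\begin{equation}\label{shape}
L=\sum_{i=0}^nz^{-i}Q_i(\partial),\qquad \deg Q_i\le n-i,
\end{equation}
where $p:=Q_0$ is monic of degree $n$.

\begin{lem}\label{vanish}
Let $L$ be algebraically integrable. Then $Q_1=0$. If $\kappa$ is a root of $p-\lambda$ of multiplicity $b$, then $Q_i$ vanishes at $\kappa$ to order at least $b-i$ for all $i\ge1$.
\end{lem}

\begin{proof}
In Theorem~\ref{known}(iii), $f$ is a Laurent polynomial with a pole of order at most $D=-m_0$ at $0$. If $d$ is its degree at infinity, then $p(\kappa)=\lambda$ and $p'(\kappa)d+Q_1(\kappa)=0$. So $Q_1/p'$ takes integer values at uncountably many points, and is constant. Since $\deg Q_1\le n-2$, we get $Q_1=0$ and $d=0$.

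Hence $(p(\partial)-\lambda)^{D+1}\circ z^D$ kills $\ker(L-\lambda)$ for generic $\lambda$, and by continuity for all $\lambda$. Thus $\ker(L-\lambda)$ is the direct sum of its intersections $V_\kappa$ with the spaces $e^{\kappa z}\C[z^{\pm1}]$, where $p(\kappa)=\lambda$. Write
\[
e^{-\kappa z}(L-\lambda)e^{\kappa z}=\sum c_{il}z^{-i}\partial^l,\qquad w_\kappa=\min\{i+l: c_{il}\ne0\}.
\]
Then $w_\kappa\le b_\kappa$, the multiplicity of $\kappa$. The degree of any Laurent polynomial killed by this operator is a root of
\[
\sum_{i+l=w_\kappa}c_{il}\,s(s-1)\cdots(s-l+1).
\]
This is a nonzero polynomial of degree at most $w_\kappa$, so $\dim V_\kappa\le w_\kappa\le b_\kappa$. Both $\sum\dim V_\kappa$ and $\sum b_\kappa$ equal $n$. Hence $w_\kappa=b_\kappa$, which is the claim.
\end{proof}

If some $p-\lambda$ has a root of multiplicity $n$, then $p=k^n+\mathrm{const}$, and the lemma gives $L=L_0+\mathrm{const}$. So to prove Theorem~\ref{A} we must exclude roots of multiplicity $b$ with $2\le b<n$.

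\subsection{The dual operator}

For an operator \eqref{shape} with $Q_1=0$, put
\[
\mathcal D_\lambda=(p(k)-\lambda)\partial_k^n+\sum_{i=2}^nQ_i(k)\partial_k^{n-i}.
\]
Its finite singular points are the roots of $p(k)=\lambda$.

\begin{lem}\label{unip}
If $L$ is algebraically integrable, then for generic $\lambda$ the monodromy group of $\mathcal D_\lambda$ is unipotent.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the quotient of the Weyl algebra by the left ideal generated by $z^n(L-\lambda)$. By Theorem~\ref{known}(iii), $\C(z)\otimes\mathcal N$ is a direct sum of modules $\C(z)e^{\kappa z}$. So every composition factor of $\mathcal N$ is either $\C[z]e^{\kappa z}$ or a delta-function module. The Fourier transform $z\mapsto-\partial_k$, $\partial_z\mapsto k$ interchanges these two types, and both have trivial monodromy. It sends $z^n(L-\lambda)$ to the formal adjoint of $\mathcal D_\lambda$. The lemma follows.
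\end{proof}

\subsection{Passing to non-integer indices}

Fix $b$ with $2\le b<n$. Consider the operators \eqref{shape} such that $p$ is monic, $Q_1=0$, $p$ vanishes at $0$ to order exactly $b$, and $k^{b-i}$ divides $Q_i$ for $i\le b$. For these, $k=0$ is a regular singular point of $\mathcal D_0$. Let $\mathcal A$ be the variety of such operators together with an ordering $m_0,\dots,m_{n-1}$ of their indices and an ordering $y_1,\dots,y_n$ of the exponents of $\mathcal D_0$ at $k=0$.

Take a small circle around $k=0$. For small $\lambda$ it encloses exactly $b$ roots of $p=\lambda$. Let $M(\lambda)$ be the monodromy of $\mathcal D_\lambda$ along it. Locally, $M(\lambda)$ is holomorphic in $\lambda$ and in the point of $\mathcal A$.

\begin{prop}\label{closure}
Let $Z\subset\mathcal A$ be an irreducible subvariety. Suppose that at a Zariski dense set of points of $Z$, $M(\lambda)$ is unipotent for all small $\lambda$. Then $\tr M(\lambda)$ is independent of $\lambda$ at every point of $Z$.
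\end{prop}

\begin{proof}
Put $\theta=k\partial_k$ and write $\mathcal D_\lambda f=0$ as a system
\[
\theta Y=\sum_{j\ge0}\lambda^jA_j(k)Y,\qquad Y=(f,\theta f,\dots,\theta^{n-1}f).
\]
The $A_j$ are meromorphic at $0$, $A_0$ is holomorphic there, and $A_0(0)$ has eigenvalues $y_i$.

Fix $r$ and work modulo $\lambda^{r+1}$ over the field $\mathbb F=\C(Z)$. We get a differential module over $\mathbb F((k))$ that is an iterated extension of the module for $\lambda=0$. So it is regular singular, with exponents $y_i$ modulo $\Z$. Choose representatives $y_c$ for the classes of the $y_i$ in $\mathbb F/\Z$. The corresponding generalized eigenspaces of the connection form an $\mathbb F$-structure on the module. They are stable under $\lambda$, hence free over $\mathbb F[\lambda]/(\lambda^{r+1})$. In bases of these spaces the system becomes
\[
\theta Y=\bigoplus_c\bigl(y_c+B_c(\lambda)\bigr)Y \pmod{\lambda^{r+1}},
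\]
where the $B_c$ are matrices over $\mathbb F[\lambda]$, and $B_c(0)$ is nilpotent.

Let $Z_r\subset Z$ be the dense open set on which the $B_c$ are regular. The change of basis and its inverse have countably many coefficients. So they can be specialized outside a countable union of proper subvarieties, and there they converge, because the singularity is regular. At such points, and so by continuity on all of $Z_r$,
\begin{equation}\label{traces}
\tr M(\lambda)^h\equiv\sum_ce^{2\pi\ii hy_c}\tr e^{2\pi\ii hB_c(\lambda)}\pmod{\lambda^{r+1}},\qquad h\in\Z .
\end{equation}

Put $B=\bigoplus B_c$. At a point of $Z_r$ where $M(\lambda)$ is unipotent, the $y_c$ are integers, and \eqref{traces} gives $\tr e^{2\pi\ii hB}\equiv n$. Modulo $\lambda^{r+1}$ the left side is a polynomial in $h$. Hence $\tr B^e\equiv0$ for all $e\ge1$. These congruences are algebraic, so they hold on all of $Z_r$. Therefore $\det(\xi-B)\equiv\xi^n$, and the eigenvalues of $B(\lambda)$ are $O(|\lambda|^{(r+1)/n})$.

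Now \eqref{traces} with $h=1$ shows that the coefficient of $\lambda^j$ in $\tr M(\lambda)$ vanishes for $0<j<(r+1)/n$. This holds on $Z_r$, and so on $Z$. Since $r$ is arbitrary, we are done.
\end{proof}

\subsection{The limit of large $\lambda$}

Put $\lambda=t^{-n}$ and replace $k$ by $k/t$. As $t\to0$, the operator $\mathcal D_\lambda$ tends to
\[
\mathcal D^{\rm hom}=\prod_j(k\partial_k-m_j)-\partial_k^n ,
\]
which depends only on the indices. Its finite singular points are the $\omega^a$, $a\in\Z_n$. The fundamental group $\Pi$ of their complement is freely generated by the loops $\gamma_a$ that go from $0$ along a radius and around $\omega^a$. Let $\rho_m$ be the monodromy representation. Put $v_j=e^{2\pi\ii m_j/n}$, and let $e_d$ denote the elementary symmetric functions.

\begin{lem}\label{gram}
We have $\rho_m(\gamma_a)=1+u_a\otimes\ell_a$ for vectors $u_a$ and covectors $\ell_a$ with $\ell_a(u_{a'})=x_{a-a'}$. Here the subscript is read modulo $n$, $x_0=0$, and $x_d=(-1)^{d-1}e_d(v)$ for $0<d<n$.
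\end{lem}

\begin{proof}
The operator $\mathcal D^{\rm hom}$ has no term with $\partial_k^{n-1}$. So its companion system has a simple pole at $k=1$ with a nilpotent residue of rank at most one. Thus $T=\rho_m(\gamma_0)=1+u\otimes\ell$ with $\ell(u)=0$.

The rotation $(Sf)(k)=f(\omega k)$ acts on the solutions near $0$ with characteristic polynomial $\xi^n-1$, and $\rho_m(\gamma_a)=S^{-a}TS^a$. So we can take $u_a=S^{-a}u$ and $\ell_a=\ell\circ S^a$. Continuation from $k$ to $\omega k$ along a large circle is conjugate to $ST$. Its eigenvalues are the $v_j$, since the solutions at infinity behave like $k^{m_j}$. Therefore
\[
\prod_j(\xi-v_j)=(\xi^n-1)\bigl(1-\ell((\xi-S)^{-1}Su)\bigr)=\xi^n-1-\sum_{d=1}^n\ell(S^du)\,\xi^{n-d}.\qedhere
\]
\end{proof}

For $\gamma=\gamma_{a_1}^{n_1}\cdots\gamma_{a_l}^{n_l}$, the lemma gives $\tr\rho_m(\gamma)=f_\gamma(v)$, where
\begin{equation}\label{word}
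f_\gamma=n+\sum_{s\ge1}\ \sum_{i_1<\dots<i_s}n_{i_1}\cdots n_{i_s}\,x_{a_{i_1}-a_{i_2}}x_{a_{i_2}-a_{i_3}}\cdots x_{a_{i_s}-a_{i_1}} .
\end{equation}

\begin{prop}\label{pingpong}
Substitute $v_j=v_j^*w^{\mu_j}$, where $v_j^*\in\C^*$ and the $\mu_j$ are distinct integers with sum zero. Then a given element of $\C[w^{\pm1}]$ equals $f_\gamma$ for only finitely many conjugacy classes $\gamma$ in $\Pi$, other than powers of the generators.
\end{prop}

\begin{proof}
Renumber so that $\mu_0>\dots>\mu_{n-1}$. For $0<d<n$, the function $e_d(v)$ has a single term of highest degree in $w$, and this degree is $h(d)=\mu_0+\dots+\mu_{d-1}$. On $\{0,\dots,n\}$ the function $h$ is strictly concave and vanishes at both ends. Extend it $n$-periodically. Concavity gives
\[
h(d)\ge1,\qquad h(d+d')<h(d)+h(d')\qquad\text{for } d,d'\not\equiv0 \pmod n .
\]

Represent the class by a word with $l\ge2$, $n_i\neq0$, and $a_i\ne a_{i+1}$ cyclically. Deleting one letter strictly decreases $\sum h(a_i-a_{i+1})$, and further deletions cannot increase it. So the term $s=l$ of \eqref{word} has higher degree than all the others. Thus
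\[
\deg f_\gamma=\sum_ih(a_i-a_{i+1})\ge l,
\]
and the leading coefficient of $f_\gamma$ is $n_1\cdots n_l$ times a nonzero number depending only on $a_1,\dots,a_l$. So $f_\gamma$ leaves finitely many possibilities for the $a_i$, and then for the $n_i$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Let $p$ vanish at $0$ to order $b$, with $2\le b<n$, and let $\lambda_*$ be large. Take a path from a small $\lambda\ne0$ to $\lambda_*$ that avoids the critical values of $p$. It carries the small circle around $k=0$ to a free homotopy class in $\C\setminus p^{-1}(\lambda_*)$. We call the classes obtained in this way \emph{vanishing loops}.

\begin{lem}\label{orbit}
There are infinitely many vanishing loops.
\end{lem}

\begin{proof}
Join $\lambda_*$ to the critical values by arcs meeting only at $\lambda_*$. The preimage of their union is a deformation retract of $\C$, so it is a tree. In this tree, a critical point $\kappa$ of local degree $b_\kappa$ is the center of a star with $b_\kappa$ ends in $p^{-1}(\lambda_*)$. Let $C_\kappa$ be the boundary of a thin neighborhood of this star. Then $C_0$ is a vanishing loop.

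Since $b<n$, the star of $0$ meets the star of another critical point $\kappa'$, and they share exactly one end. So the sets of punctures enclosed by $C_0$ and $C_{\kappa'}$ are neither disjoint nor nested. Hence these curves have positive geometric intersection number.

A power of the monodromy around $p(\kappa')$ is a product $\tau$ of positive Dehn twists along the disjoint curves $C_\kappa$ with $p(\kappa)=p(\kappa')$. By \cite[Proposition 3.4]{FM}, the intersection number of $\tau^rC_0$ with $C_0$ tends to infinity with $r$. All the $\tau^rC_0$ are vanishing loops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose the theorem fails. Then there are algebraically integrable operators $L_\nu$, with all gaps tending to infinity, for which some $p-\lambda$ has a root $\kappa$ of a fixed multiplicity $b$, $2\le b<n$. Conjugate by $e^{\kappa z}$ and subtract $\lambda$. This preserves the indices, and by Lemma~\ref{vanish} it gives points of $\mathcal A$.

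Let $Z$ be an irreducible component of their Zariski closure that contains infinitely many of them. Every difference $m_i-m_j$, $i\ne j$, is nonconstant on $Z$. By Lemma~\ref{unip} and Proposition~\ref{closure}, $\tr M(\lambda)=\tr M(0)$ on $Z$.

Fix a point $L_*\in Z$. Letting $\lambda_*\to\infty$ along the positive axis, we identify its vanishing loops with conjugacy classes in $\Pi$. Let $\gamma$ be one of them. The path defining $\gamma$ can also be used for all $L\in Z$ near $L_*$. Along this path, the trace of the monodromy of $\mathcal D_\lambda$ around the transported circle is analytic in $\lambda$, so it stays equal to $\tr M(0)$. Letting $\lambda\to\infty$, we get $f_\gamma(v)=\tr M(0)$ near $L_*$. Hence, for any two vanishing loops,
\begin{equation}\label{equal}
f_\gamma(v)=f_{\gamma'}(v)\qquad\text{on all of } Z .
\end{equation}

Let $K$ be the lattice of those $\alpha\in\Z^n$ for which $\alpha\cdot m$ is constant on $Z$. It is saturated and contains $(1,\dots,1)$, but it contains no difference of two basis vectors. So we can choose $\mu\in\Z^n$ orthogonal to $K$ with distinct entries, and their sum is zero.

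Exponentials of regular functions on $Z$ that are pairwise distinct modulo constants are linearly independent (a simple case of \cite{Ax}). Group the monomials $v^\alpha$ of $f_\gamma-f_{\gamma'}$ by the class of $\alpha$ modulo $K$. By \eqref{equal}, each group vanishes on $Z$ separately. Therefore $f_\gamma=f_{\gamma'}$ also on the curve $v_j=v_j(L_*)w^{\mu_j}$.

A vanishing loop encloses $b\ge2$ punctures, so it is not conjugate to a power of a generator. Thus Lemma~\ref{orbit} contradicts Proposition~\ref{pingpong}.
\end{proof}

\subsection{Proof of Corollary \ref{B}}

Write each $a_i$ as a linear combination of $1$ and derivatives of $\wp$, and remove the constant term of $a_n$. The coefficients not fixed by the indices, together with $g_2,g_3$, are coordinates of positive weights on an affine space. By Theorem~\ref{known}(ii), the integrable operators form a closed subset of $\{g_2^3\ne27g_3^2\}$. Let $X$ be an irreducible component of its closure. It is invariant under the weighted dilations.

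For some $e$ prime to $n$, a dense set of points of $X$ commute with an operator of order $e$. Their centralizers contain operators of all orders, with at most $ne$ exceptions. By Schur's theorem, the operators of order at most $d$ commuting with $L$ are the combinations $\sum_{j\le d}\beta_j(L^{j/n})_+$ whose coefficients solve a linear system depending polynomially on the point of $X$. By semicontinuity, the solution space has dimension at least $d+1-ne$ everywhere on $X$. For large $d$ it therefore contains an operator of order prime to $n$.

So the points of $X$ with $g_2=g_3=0$ are algebraically integrable rational operators. By Theorem~\ref{A}, the origin is the only such point. By the graded Nakayama lemma, the map $(g_2,g_3)\colon X\to\C^2$ is finite. \qed

\section{Elliptic operators with comparable gaps}\label{ell}

\subsection{The classical limit}

Let $n\ge3$. Let $L_\nu$ be a sequence of algebraically integrable elliptic operators with one pole, whose gaps tend to infinity with bounded ratios. Put $\hbar=1/(m_{n-1}-m_0)$ and write
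\[
\hbar^ia_i=\alpha_{i0}+\sum_{l=2}^i\alpha_{il}\,\wp^{(l-2)}(z).
\]
We may assume $\alpha_{n0}=0$. The $\alpha_{ii}$ are determined by the indices and are bounded. The other $\alpha_{il}$ and $g_2,g_3$ have positive weights under rescaling of $z$. We rescale so that the largest of their absolute values is $1$.

Pass to a subsequence along which all these numbers converge, and $\hbar m_j\to\mu_j$. Then $\mu_0<\dots<\mu_{n-1}$ and $\sum\mu_j=0$. The limit of $\wp$ has a period group $\Lambda$ of rank $2$, $1$ or $0$. Put $A_i=\lim\hbar^ia_i$ and $H(k,z)=k^n+\sum_{i\ge2}A_i(z)k^{n-i}$. With $s=kz$ we have
\[
z^nH=P(s)+\sum_{j\ge1}z^jP_j(s),\qquad P(s)=\prod_i(s-\mu_i),\qquad \deg P_j\le n-2 .
\]

\begin{prop}\label{sym}
We have $P_j=0$ whenever $n\nmid j$.
\end{prop}

\begin{proof}[Deduction of Theorem \ref{C}]
The proposition says that each $z^iA_i$ is a function of $z^n$. Now
\[
z^2A_2=\alpha_{20}z^2+\alpha_{22}\bigl(1+\tfrac{g_2}{20}z^4+\tfrac{g_3}{28}z^6+\cdots\bigr),\qquad \alpha_{22}=-\tfrac12\sum\mu_j^2\ne0 .
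\]
So in the limit $g_2=0$ unless $n=4$, and $g_3=0$ unless $n\in\{3,6\}$. If both vanish, then $\wp=z^{-2}$, and all $\alpha_{il}$ with $l<i$ vanish too. This contradicts the normalization. So $n\in\{3,4,6\}$, and $j(E_\nu)$ tends to $0$ for $n=3,6$ and to $1728$ for $n=4$. Thus there is no sequence of counterexamples with $N\to\infty$.
\end{proof}

It remains to prove Proposition~\ref{sym}. In the coordinate $\zeta=z/t$, the curve $H=t^{-n}$ is given near $z=0$ by
\begin{equation}\label{curve}
P(s)+\sum_{j\ge1}(t\zeta)^jP_j(s)=\zeta^n .
\end{equation}
We fix a large $R$ and then take $|t|$ small. The curve splits into an \emph{inner part}, over $|\zeta|\le R$, and $n$ unramified \emph{outer sheets}. On the $a$-th outer sheet $k\approx\omega^a/t$, and this sheet is a copy of $\C/\Lambda$ with a disk removed.

Capping the $n$ boundary circles of the inner part gives a closed surface $\Sigma$. For all small $t$ we identify it with the smooth projective curve $\Sigma_0\colon P(s)=\zeta^n$. Let $o_i$ be the point $(s,\zeta)=(\mu_i,0)$, and let $b_a$ be the point over $\zeta=R$ on the $a$-th sheet.

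The form $\eta=k\,dz=s\,d\zeta/\zeta$ has residue $\mu_i$ at $o_i$. Its integrals over the boundary circles vanish by the residue theorem on the outer sheets. (If $\Lambda$ has rank one, $k$ has the same limit at both ends of a sheet. If $\Lambda=0$, then $k=\mathrm{const}+O(z^{-2})$ at infinity.) So $\eta$ defines a class
\[
\eta^{\rm in}(t)\in H^1(\Sigma\setminus\{o_i\},\C),
\]
which is holomorphic in $t$, including $t=0$. Its derivative lies in $H^1(\Sigma,\C)$. We will show that this derivative is zero.

\subsection{The intersection form}

Let $S_l$, $l\in\Z_{2n}$, be the sector $\pi l/n<\arg\zeta<\pi(l+1)/n$. Since $|P(x+\ii y)|$ increases with $|y|$, two roots of $P(s)=\zeta^n$ with the same real part are complex conjugate. So over $S_l\cup\{0\}$ we can number the roots $0,\dots,n-1$ by increasing real part. The $i$-th root starts at $o_i$. Let $\sigma_l(i)$ be the outer sheet that it reaches, and put $J_{l,r}=\sigma_l(\{0,\dots,r-1\})$.

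The polynomial $P$ has one critical point in each interval $(\mu_i,\mu_{i+1})$, with a critical value of sign $(-1)^{n-1-i}$. It gives a branch point on the ray between $S_{l-1}$ and $S_l$ exactly when $l\equiv n-1-i\pmod2$. We call such a pair $(l,i)$ a \emph{crossing}. Before the branch point, the roots $i$ and $i+1$ are real and keep their numbers across the ray. Beyond it, they are conjugate and exchange their numbers. No other changes of numbering occur. So $\sigma_l$ is obtained from $\sigma_{l-1}$ by the disjoint transpositions $(i,i+1)$ of these crossings.

Let $\pi_{l,i}$ be the path that starts at $o_i$, follows the bisector of $S_l$ to $|\zeta|=R$, and then follows the boundary circle to $b_{\sigma_l(i)}$. For a closed 1-form $\alpha$ on $\Sigma$, put
\[
x_{l,r}(\alpha)=\sum_{i<r}\int_{\pi_{l,i}}\alpha .
\]

\begin{lem}\label{form}
The bilinear form $\int_\Sigma\alpha\wedge\beta$ is a nonzero constant multiple of
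\[
\sum(x_{l-1,r}+x_{l,r}-x_{l,r-1}-x_{l,r+1})\wedge(x_{l,r}-x_{l-1,r}),
\]
where the sum is over the crossings $(l,i)$, and $r=i+1$.
\end{lem}

\begin{proof}
The statement is topological, so we may take $t=0$ and move the $b_a$ to the points at infinity. For each crossing, cut $\Sigma_0$ along the arc on which the roots $i$ and $i+1$ are conjugate. What remains is $n$ slit planes, the $i$-th of which contains $o_i$. Let $f_i$ be the primitive of $\alpha$ on the $i$-th plane that vanishes at $o_i$. Its value at infinity in $S_l$ is $u_{l,i}(\alpha)$, where $u_{l,i}=x_{l,i+1}-x_{l,i}$.

The two sides of the cut $(l,i)$ lie in the planes $i$ and $i+1$. The jump $f_i-f_{i+1}$ across it is the constant
\[
(u_{l-1,i}-u_{l,i+1})(\alpha)=(x_{l-1,r}+x_{l,r}-x_{l,r-1}-x_{l,r+1})(\alpha).
\]
The integral of $\beta$ along the cut is $(u_{l,i}-u_{l-1,i})(\beta)=(x_{l,r}-x_{l-1,r})(\beta)$. By Stokes' formula, $\int\alpha\wedge\beta$ is the sum of the products of these two quantities, up to a common sign. Now antisymmetrize.
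\end{proof}

\subsection{The Pl\"ucker relations}

Consider the real vector space with coordinates $x_J$, $J\subset\Z_n$. We write $Ja$ for $J\cup\{a\}$. For each $J$ and each three elements $a,b,c\notin J$, put
\[
X_1=x_{Ja}+x_{Jbc},\qquad X_2=x_{Jb}+x_{Jac},\qquad X_3=x_{Jc}+x_{Jab},
\]
and choose one of the equations $X_1=X_2$, $X_2=X_3$, $X_1=X_3$. We call the common solution space of the chosen equations a \emph{Pl\"ucker subspace}. There are finitely many of them.

For an $n\times n$ matrix with columns indexed by $\Z_n$, let $\Delta_J$ be the minor in the first $|J|$ rows and the columns $J$.

\begin{lem}\label{pluck}
\begin{enumerate}
\item[(i)] If all $\Delta_J\ne0$, the vector $(\log|\Delta_J|)$ is within a distance $C(n)$ of a Pl\"ucker subspace.
\item[(ii)] After the substitution $x_{l,r}=x_{J_{l,r}}$, the 2-form of Lemma~\ref{form} vanishes on every Pl\"ucker subspace.
\end{enumerate}
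\end{lem}

\begin{proof}
(i) We have $\Delta_{Ja}\Delta_{Jbc}\pm\Delta_{Jb}\Delta_{Jac}\pm\Delta_{Jc}\Delta_{Jab}=0$. The two largest terms differ in absolute value by a factor of at most $2$.

(ii) Consider the graph of orderings of $\Z_n$, whose edges are the transpositions of neighbors. To the edge $(J,a,b,\dots)\to(J,b,a,\dots)$ attach the form
\[
(x_{Ja}+x_{Jb}-x_J-x_{Jab})\wedge(x_{Jb}-x_{Ja}).
\]
It changes sign when the edge is reversed. Our 2-form is the sum of these forms along the closed path through $\sigma_0,\dots,\sigma_{2n}=\sigma_0$.

The cycles of the graph are generated by the squares and hexagons of the Coxeter relations. Around a square the sum is zero. Around the hexagon that permutes $a,b,c$ after $J$, direct expansion gives
\[
\pm2(X_1\wedge X_2+X_2\wedge X_3+X_3\wedge X_1).
\]
This vanishes when two of the $X_i$ are equal.
\end{proof}

\subsection{Asymptotics of the minors}

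Fix a small $t\ne0$ and consider the equation $\hbar^nL_\nu\psi=t^{-n}\psi$ in the coordinate $\zeta$. By Theorem~\ref{known}(ii), its solutions are meromorphic. So it has a basis of solutions $\varphi_j=\zeta^{m_j}(1+O(\zeta))$.

\begin{lem}\label{wkb}
For large $\nu$ there is a basis of solutions $\psi_a=\sum_jc_{ja}\varphi_j$, $a\in\Z_n$, such that the minors of $(c_{ja})$ satisfy
\[
\lim_{\nu\to\infty}\hbar\log|\Delta_{J_{l,r}}|=-\re x_{l,r}(\eta)\qquad\text{for all } l,r.
\]
The integrals on the right are regularized at $o_i$ by dropping the term $\mu_i\log\zeta$.
\end{lem}

\begin{proof}
Since $g_2,g_3$ are bounded and $t$ is small, the distances between the poles are much larger than $R$. At distance at least $R/2$ from the poles, the equation is $(\hbar\partial_\zeta)^n\psi=\psi$ up to lower order terms. Their coefficients are small and have bounded derivatives, uniformly in $\nu$.

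Through any point $\zeta_0$ with $|\zeta_0|=R$ we can draw a smooth path with three properties. It is invariant under translation by a period, it stays at distance at least $R/2$ from the poles, and its unit tangent $e$ stays in an arc on which the numbers $\re(\omega^ae)$ are uniformly separated. Indeed, take a line in the direction of a suitable period, roughly tangent to the circle, and bend it slightly near the other poles.

Along this path, write the equation as a system for $(\psi,\hbar\psi',\dots)$ and diagonalize its matrix. The result has the form
\begin{equation}\label{adia}
\hbar Y'=(D+\hbar K)Y,
\end{equation}
where $K$ is bounded and $D$ is diagonal, with uniformly separated real parts. By the roughness of exponential dichotomies \cite[Lecture 4]{Co}, the solution space is a direct sum of $n$ lines with different growth rates, each staying within $o(1)$ of a coordinate axis. These are the eigenlines of the translation by our period, and its eigenvalues are distinct.

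The solutions are meromorphic, so the translations by all periods commute. Hence the lines do not depend on $\zeta_0$. We obtain a basis $\psi_a$ such that
\begin{equation}\label{outer}
(\hbar\zeta\partial_\zeta)^j\psi_a=(s^j+o(1))\,\psi_a\qquad\text{for } |\zeta|=R,\quad j<n,
\end{equation}
where $s$ is taken on the $a$-th sheet. Normalize $\psi_a(R)=1$. Then on this circle $\hbar\log|\psi_a|=\re\int_{b_a}^{\zeta}\eta+o(1)$.

Now move inward along the bisector of $S_l$, with parameter $-\log|\zeta|$. Use the system for $(\psi,\hbar\zeta\partial_\zeta\psi,\dots)$. The eigenvalues $s_i(\zeta)$ of its companion matrix converge uniformly to the roots of \eqref{curve}, so their real parts are uniformly separated. Also $s_i(0)=\hbar m_i$. Diagonalizing by the Vandermonde matrix, we again get \eqref{adia}, now with $D=-\mathrm{diag}(s_i)$ and $K=O(|\zeta|)$.

Pass to the $r$-th exterior power. There the diagonal entry $-(s_0+\dots+s_{r-1})$ has the largest real part, by a uniform margin. Let $Y_*$ be the corresponding coordinate. For small $\hbar$, the cone in which $|Y_*|$ is the largest of the absolute values of the coordinates is forward invariant. Inside this cone,
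\[
(\log Y_*)'=-\hbar^{-1}(s_0+\dots+s_{r-1})+O(|\zeta|).
\]
By \eqref{outer}, the wedge product of the $\psi_a$, $a\in J_{l,r}$, starts in this cone, with $|Y_*|=(1+o(1))\prod|\psi_a|$. As $\zeta\to0$, its coordinate $Y_*$ is asymptotic to $\pm\Delta_{J_{l,r}}\zeta^{m_0+\dots+m_{r-1}}$. Integrating the last equation gives the lemma.
\end{proof}

\begin{prop}\label{iso}
There is an isotropic subspace $I\subset H^1(\Sigma,\R)$ such that $\eta^{\rm in}(t)-\eta^{\rm in}(0)\in I\otimes\C$ for all small $t$.
\end{prop}

\begin{proof}
Perturb the matrix $(c_{ja})$ so that all $\Delta_J$ are nonzero, while each $|\Delta_{J_{l,r}}|$ changes by a factor of at most $2$. By Lemmas~\ref{pluck}(i) and~\ref{wkb}, the vector $(\re x_{l,r}(\eta))$ lies in the image of some Pl\"ucker subspace under $x\mapsto(x_{J_{l,r}})$. This vector is real analytic in $t$, so one subspace serves for all small $t$.

Differentiating, we see that $(x_{l,r}(\re c\,\partial_t\eta))$ lies in the same image for all $c\in\C$ and all small $t$. By Lemmas~\ref{form} and~\ref{pluck}(ii), the classes of the forms $\re c\,\partial_t\eta$ span an isotropic subspace.
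\end{proof}

\subsection{The inner periods are constant}

Let $\mathbb V$ be an admissible graded-polarizable variation of integral mixed Hodge structure on a smooth connected algebraic curve. Let $G$ be the identity component of the Zariski closure of its monodromy group. We use three known facts \cite{An,SZ}:
\begin{itemize}
\item $G$ is normalized by the Mumford--Tate group of every fiber;
\item $G$ has no nontrivial characters;
\item the $G$-invariants in any tensor construction on $\mathbb V$ form a constant variation on a finite cover of the curve.
\end{itemize}

\begin{lem}\label{hodge}
Let $\mathbb M$ be a monodromy invariant real subspace of a fiber of $\mathbb V$. Then the largest real mixed Hodge substructure $\mathbb M_1\subset\mathbb M$ remains a mixed Hodge substructure under parallel transport.
\end{lem}

\begin{proof}
By the first fact, $\mathfrak g=\mathrm{Lie}\,G$ is a mixed Hodge substructure of the endomorphisms of the fiber. So $\mathbb M_1+\mathfrak g\mathbb M_1$ is a mixed Hodge substructure contained in $\mathbb M$, and $\mathbb M_1$ is $G$-stable. By the second fact, $G$ acts trivially on the line $\det\mathbb M_1$. By the third, this line is a mixed Hodge substructure in every fiber. A subspace and its determinant line have the same stabilizer, so the same is true of $\mathbb M_1$.
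\end{proof}

\begin{prop}\label{const}
The class $\eta^{\rm in}(t)$ does not depend on $t$.
\end{prop}

\begin{proof}
Let $\mathbb V_t$ be the first cohomology of the curve $H=t^{-n}$ over $(\C/\Lambda)\setminus\{0\}$, with two modifications. If $\Lambda=0$, we fill in the $n$ points over $z=\infty$. If $\Lambda$ has rank one, we keep only the classes whose residues at the two ends of each sheet are opposite. Outside finitely many values of $t$, this is a variation of the above kind.

The class $[\eta]\in\mathbb V_t$ lies in $F^1$. For $\Lambda\ne0$ this holds because $\eta$ has only simple poles. For $\Lambda=0$, the function $H$ is a polynomial in $k$ and $x=1/z$ with no terms linear in $x$. So $\eta-d(kz)=-dk/x=(H_x/x)\,dx/H_k$ is regular over $x=0$, and it has at most simple poles at the $o_i$.

As $t\to0$, the curve degenerates to $\Sigma_0$ with the $n$ outer components attached at its points at infinity. The local equation at each node is $z\cdot\zeta^{-1}=t$. The vanishing cycles are separating, so the local monodromy is trivial. Hence $\mathbb V$ extends across $t=0$, and its fiber there is the direct sum of mixed Hodge structures
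\[
\mathbb V_0=H^1(\Sigma_0\setminus\{o_i\})\oplus H^1(\C/\Lambda)^{\oplus n}.
\]
We call these the inner and outer summands. The outer one has weight one, or has type $(1,1)$, or is zero.

Expand $[\eta]=\sum_{j\ge-1}\eta_jt^j$ in a flat trivialization near $0$. On the outer sheets $k=\omega^a/t+O(t)$, so $\eta_0$ is purely inner. On $\Sigma_0$ we have
\[
\eta=ds+\frac1n\sum_i\mu_i\,d\log(s-\mu_i).
\]
So $\eta_0$ lies in $F^1$ and has purely imaginary periods. Thus $\R\ii\eta_0$ is a real mixed Hodge substructure. By Proposition~\ref{iso}, the inner component of $\eta_j$ lies in $I\otimes\C$ for $j\ne0$.

Let $\mathbb M$ be the real span of the real and imaginary parts of all $\eta_j$. It is monodromy invariant, because $[\eta]$ is a global holomorphic section for $t\ne0$. Let $\mathbb M_1$ be as in Lemma~\ref{hodge}. It contains $\ii\eta_0$. We claim that $\mathbb M_1=\mathbb M$.

If not, let $\eta_j$ be the first coefficient outside $\mathbb M_1\otimes\C$. By Lemma~\ref{hodge}, the image of $F^1$ in $\mathbb V/\mathbb M_1$ is a holomorphic subbundle near $0$. It contains the image of $[\eta]$, so its fiber at $0$ contains the image of $\eta_j$. Hence there is $f\in F^1\mathbb V_0\cap(\mathbb M\otimes\C)$ that does not lie in $\mathbb M_1\otimes\C$.

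Subtracting a multiple of $\eta_0$, we may assume that the inner component of $f$ lies in $I\otimes\C$. This component is then a holomorphic form $\alpha$ on $\Sigma_0$ with $\int\alpha\wedge\bar\alpha=0$, so it is zero. Thus $f$ lies in $F^1$ of the outer summand. Its real and imaginary parts then span a Hodge substructure of $\mathbb M$, contrary to the maximality of $\mathbb M_1$. This proves the claim.

It follows that the inner projection of $\mathbb M$ is a mixed Hodge substructure. Its intersection with $H^1(\Sigma_0,\R)$ is a Hodge substructure contained in the isotropic space $I$, so it is zero. Therefore the inner component of $\eta_j$ vanishes for $j\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sym}]
Suppose that $j$ is the least index such that $n\nmid j$ and $P_j\ne0$. The earlier terms of \eqref{curve} depend only on $t^n$. So the coefficient of $t^j$ in $\eta^{\rm in}(t)$ is the first variation of $\eta$, namely the class of
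\[
-\frac{\zeta^jP_j(s)\,ds}{nP(s)}\qquad\text{on }\Sigma_0 .
\]
This class vanishes by Proposition~\ref{const}. Integrate it over the cycle formed by two lifts of $[\mu_i,\mu_{i+1}]$ that differ by $\zeta\mapsto\omega\zeta$. Since $\omega^j\ne1$, we get
\[
\int_{\mu_i}^{\mu_{i+1}}P_j(s)\,|P(s)|^{j/n-1}\,ds=0,\qquad i=0,\dots,n-2 .
\]
So the real and imaginary parts of $P_j$ each have at least $n-1$ real zeros. Since $\deg P_j\le n-2$, we get $P_j=0$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{C}.

\begin{rem}\label{limits}
Two parts of \cite[Conjecture 2.9]{ER} are not proved here. One concerns gaps of very different sizes, for which the $\mu_j$ collide. The other concerns $n=3,4,6$ and operators close to the cyclically symmetric ones, which the classical limit cannot distinguish from them. Corollary~\ref{B} applies in both situations. The proofs give no explicit values of $N(n)$ or $N(n,\varepsilon)$.
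\end{rem}

\end{document}
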